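# A short proof of Veliev's high-energy theorems for periodic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $-\Delta+q$ on $\mathbb R^d$, $d\ge2$, with an arbitrary period lattice, Veliev obtained asymptotic formulas of arbitrary order for Bloch eigenvalues and Bloch functions, both near a diffraction hyperplane and far from all of them. He also bounded the area of the isoenergetic surfaces from below, which implies the Bethe–Sommerfeld conjecture. We give a short, self-contained proof of these results. One localization inequality, involving one family of finite matrices, replaces the analysis of resonance zones. The isoenergetic theorem then needs no perturbation series, and it requires $O(d^3)$ derivatives of $q$ instead of exponentially many.

## 1. Introduction

### 1.1. Earlier work

The Bethe–Sommerfeld conjecture says that the spectrum of $-\Delta+q$ contains a half-line. It was proved for $d=2$ by Popov–Skriganov and Dahlberg–Trubowitz, for $d=3$ and for rational lattices by Skriganov, and for $d=4$ by Helffer–Mohamed; see [P] for this history. High-energy perturbation theory for $d=2,3$ was developed by Veliev, Feldman–Knörrer–Trubowitz [FKT] and Karpeshina [K], who allows singular potentials.

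For all dimensions and lattices, the results in the abstract are due to Veliev [V], building on his work of the 1980s. Parnovski [P] gave a different proof of the conjecture for smooth $q$, with a lower bound on the band overlap. Parnovski–Sobolev [PS] treated pseudodifferential perturbations, and Ivrii [I] simplified their argument in a semiclassical setting.

These all-dimensional proofs share three laborious parts:

1. a classification of resonance zones by rank, with a separate scale for each rank;
2. a high-order expansion or gauge transform, with derivative estimates, which is needed before the geometric argument can start;
3. separate measure estimates for collisions with resonant and with non-resonant eigenvalues.

The proof below removes all three. A perturbation series appears only to produce the coefficients in the asymptotic formulas, and it is never differentiated in the quasimomentum.

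### 1.2. Notation and the isoenergetic theorem

Let $\Gamma$ be the dual lattice, and let $q=\sum_{\gamma\in\Gamma}q_\gamma e^{i\gamma\cdot x}$ be real, with $q_0=0$. Assume
$$M:=1+\sum_\gamma(1+|\gamma|)^p|q_\gamma|<\infty,\qquad p>2d^2(d+2).\tag{1}$$
If $q\in W_2^s$, the sum is finite for every $p<s-d/2$.

In the basis $e^{i(\xi+a)\cdot x}$, $a\in\Gamma$, the operator with quasimomentum $\xi$ acts on $\ell^2(\Gamma)$ by
$$(H(\xi)\psi)(a)=|\xi+a|^2\psi(a)+(V\psi)(a),\qquad (V\psi)(a)=\sum_bq_{a-b}\psi(b).$$
The spectrum of $-\Delta+q$ is the union of the spectra of the $H(\xi)$.

Throughout, $\rho$ is large, and constants depend only on $d,\Gamma,p,M$. Norms are $\ell^2$ norms, that is, normalized $L^2$ norms on a period cell. Put
$$D=\rho^{1/(2d+4)},\qquad \varepsilon=\rho^{-d},\qquad \mathcal A=\{\rho/2\le|\xi|<3\rho/2\},\qquad \sigma_\xi(\gamma)=|\xi+\gamma|^2-|\xi|^2 .$$
Call an eigenvalue $\lambda$ *isolated* if it is simple and $[\lambda-\varepsilon,\lambda+\varepsilon]$ contains no other eigenvalue.

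**Theorem 1.** *Assume (1). For every large $\rho$ there is a real-analytic hypersurface $\Sigma_\rho\subset\{\xi:||\xi|-\rho|<3M/\rho\}$ with the following properties.*

*(a) For $\xi\in\Sigma_\rho$, the number $\rho^2$ is an isolated eigenvalue of $H(\xi)$, and its unit eigenvector satisfies $|\psi(0)|^2>3/4$. Also $|\sigma_\xi(\gamma)|>D^4$ for $0<|\gamma|\le D$.*

*(b) $\Sigma_\rho$ projects injectively to $\mathbb R^d/\Gamma$, and its area is at least $(1-C/D)$ times that of the sphere of radius $\rho$.*

*In particular, the spectrum of $-\Delta+q$ contains a half-line.*

### 1.3. The asymptotic formulas

Here we keep Veliev's hypotheses. Let $q\in W_2^s$, $p=s-d$ and $\eta=\rho^{-p\alpha}$, with one of his two choices of parameters:

- **(P1)** $\alpha^{-1}=3^d+d+2$ and $s\ge\frac{3d-1}2(3^d+d+2)+\frac14d3^d+d+6$;
- **(P2)** $\alpha^{-1}=4\cdot3^d(d+1)$ and $s\ge6\cdot3^d(d+1)^2+d$.

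Each implies (1), $p\alpha\ge d+\frac12$ and $\rho^\alpha=o(D)$. In particular, $\eta=o(\varepsilon)$. Under (P2), also $\rho^{3\alpha}=o(D)$.

We treat the non-resonant case (N) and the resonant case (R) together.

- **(N)** $\delta=0$, $\mathcal V_0=\mathcal A$, $L=\rho^{3\alpha}$ and $\ell=1$.
- **(R)** $\delta\in\Gamma$ is primitive, $|\delta|<p\rho^\alpha$, $\mathcal V_\delta=\{\xi\in\mathcal A:|\sigma_\xi(\delta)|<\rho^{3\alpha}\}$, $L=\rho^{9\alpha}$ and $\ell=\ln\rho$.

Put $\theta=\ell/L$. Veliev's non-resonance and single-resonance domains are
$$\mathcal V'_\delta=\{\xi\in\mathcal V_\delta:\ |\sigma_\xi(\gamma)|\ge L\ \text{ for all }\gamma\in\Gamma\setminus\mathbb Z\delta\text{ with }|\gamma|<p\rho^\alpha\}.$$

Call the cosets $a+\mathbb Z\delta$ *lines*; in case (N) they are points. Let $H^0$ be the direct sum of the restrictions of $H(\xi)$ to the lines. It is the free operator in case (N), and the operator with the directional potential $\sum_nq_{n\delta}e^{in\delta\cdot x}$ in case (R). By min–max, its orthonormal eigenvectors $\Phi_a$ and eigenvalues $\lambda_a$ can be labelled by $a\in\Gamma$ so that
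$$\operatorname{supp}\Phi_a\subset a+\mathbb Z\delta,\qquad |\lambda_a-|\xi+a|^2|\le M .$$
Veliev's condition "$v\in W(\rho)$" is the following. It is vacuous in case (N).

- **(G)** $|\lambda_a-\lambda_b|>2/\ln\rho$ for all distinct $a,b\in\mathbb Z\delta$.

Let $W$ be convolution by those $q_\gamma$ with $\gamma\notin\mathbb Z\delta$ and $|\gamma|<\rho^\alpha$. Then $\|H(\xi)-H^0-W\|\le M\eta$.

A *path* is a sequence $0=a_0,a_1,\dots,a_n$ with $a_i\ne0$ and $\langle W\Phi_{a_{i-1}},\Phi_{a_i}\rangle\neq0$ for $i\ge1$. In case (R) we also impose Veliev's cutoff
$$|j(a_i)-j(a_{i-1})|\,|\delta|<9r_i,\qquad j(a)=\Big\lfloor\frac{(\xi+a)\cdot\delta}{|\delta|^2}\Big\rfloor,\qquad r_i=10^{i-1}\Big(\frac{\rho^{3\alpha}}{2|\delta|}+2|\delta|\Big).\tag{2}$$
With $m=2\lfloor p/3\rfloor+2$ and $u_0=\Phi_0$, define the finite Brillouin–Wigner sums
$$u_n(z)=\sum_{\text{paths}}\ \prod_{i=1}^n\frac{\langle W\Phi_{a_{i-1}},\Phi_{a_i}\rangle}{z-\lambda_{a_i}}\ \Phi_{a_n},\qquad u(z)=\sum_{n=0}^mu_n(z),\qquad g(z)=\langle Wu(z),\Phi_0\rangle .$$
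Finally, put $E_0=0$, $E_k=g(\lambda_0+E_{k-1})$, $z_*=\lambda_0+E_m$ and $u_*=u(z_*)$.

**Theorem 2.** *Assume (P1) or (P2). For every $\xi\in\mathcal V_\delta'$, the operator $H(\xi)$ has an eigenvalue $\lambda_0+O(1/L)$. If (G) holds, then $E_k=O(1/L)$, and an eigenvalue $\Lambda(\xi)$ nearest to $z_*$ satisfies*
$$\Lambda(\xi)=\lambda_0+E_{k-1}+O(\theta^k+\eta),\qquad 1\le k\le m .$$

Define the *simple set* $B_\delta$ as the set of $\xi\in\mathcal V'_\delta$ for which (G) holds and $\Lambda(\xi)$ is isolated. Let $P_k$ be the projection onto the lines at distance at most $k\rho^\alpha$ from $\mathbb R\delta$.

**Theorem 3.** *Assume (P1) or (P2) in case (N). As in [V], assume (P2) in case (R).*

*(a) $B_\delta$ contains all of $\mathcal V_\delta$ outside an explicit set of measure $o(|\mathcal V_\delta|)$, uniformly in $\delta$.*

*(b) For $\xi\in B_\delta$, the unit eigenvector $\Psi$ of $\Lambda(\xi)$, with a suitable phase, satisfies $\Psi=\Phi_0+O(\theta)$ and*
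$$\Psi=\frac{P_{k-1}u_*}{\|u_*\|}+O(L^{-k}+\rho^{d-p\alpha}),\qquad 1\le k\le m .$$

*(c) In case (N), $B_0$ contains a neighbourhood of $\Sigma_\rho$, and $\Lambda=\rho^2$ on $\Sigma_\rho$. On each connected open subset of $B_0$, $\Lambda$ is a single band function and $\nabla\Lambda=2\xi+O(\rho^{1-6\alpha})$.*

### 1.4. What is new, and what is borrowed

The main contribution is the proof. Theorem 1 also improves two exponents in [V, Theorem 7]. It needs only $s>2d^2(d+2)+d/2$ instead of (P1), and its relative error is $\rho^{-1/(2d+4)}$ instead of $\rho^{-1/(3^d+d+2)}$. Section 6 compares the remaining statements.

The plan of making an eigenvalue simple along a short segment and applying the intermediate value theorem is Veliev's, and is also used in [P]. Veliev also uses a Lipschitz bound like (3) for his resonance matrices. Lemma 4 is a standard weighted estimate of Combes–Thomas type. Lemma 5 is a version of Bourgain's cluster lemma [B]; see [BM] for general lattices. Excluding parameters by varying the eigenvalues of finite boxes is familiar from multiscale analysis.

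Beyond Floquet theory, we use only three textbook facts about self-adjoint operators [Ka]: min–max, the inequality $\operatorname{dist}(z,\operatorname{spec}A)\|u\|\le\|(A-z)u\|$, and analytic perturbation of a simple eigenvalue.

## 2. The localization inequality

Let $h(x)$ be the restriction of $H(x)$ to $\{a\in\Gamma:|a|\le D\}$. The restriction of $H(\xi)$ to the ball of radius $D$ about $\gamma\in\Gamma$ is then a copy of $h(\xi+\gamma)$.

Let $f_1(x)\le\dots\le f_N(x)$ be the eigenvalues of $h(x)$, so that $N\lesssim D^d$. In $h(x)-|x|^2$, only the diagonal entries $2x\cdot a+|a|^2$ depend on $x$. By min–max,
$$f_i(x)=|x|^2+\varphi_i(x),\qquad \varphi_i\text{ is $2D$-Lipschitz on }\mathbb R^d,\qquad \varphi_i(0)=O(D^2).\tag{3}$$
This holds however resonant $x$ is. We show that these functions control the eigenvectors of $H(\xi)$.

Let $\widetilde V$ be convolution by $(1+|\gamma|)^p|q_\gamma|$, so that $\|\widetilde V\|\le M$.

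**Lemma 4 (decay).** *Let $\emptyset\ne K\subset S\subset\Gamma$. Let $\psi$ be a unit eigenvector, with eigenvalue $\lambda$, of the restriction of $H(\xi)$ to $S$. Suppose $||\xi+a|^2-\lambda|\ge2M$ for $a\in S\setminus K$. Then $\|w\psi\|\le2$, where $w(a)=(1+\operatorname{dist}(a,K))^p$.*

*Proof.* For $T\ge1$, the bounded weight $w_T=\min(w,T)$ satisfies $w_T(a)\le(1+|a-b|)^pw_T(b)$. Hence $|w_TV\psi|\le\widetilde V|w_T\psi|$ pointwise. On $S\setminus K$, the eigenvalue equation gives $|\psi|\le|V\psi|/(2M)$. Therefore $\|w_T\psi\|\le1+\frac12\|w_T\psi\|$. Let $T\to\infty$. ∎

Put $R=cD^{1/d}$, where $c\in(0,1]$ is fixed in the next lemma. Note that $R^2\le D$. For $\xi\in\mathcal A$, define the *shell*
$$K(\xi)=\{\gamma\in\Gamma:|\sigma_\xi(\gamma)|\le R^2\}.$$
Join two points of the shell if their distance is at most $R$. Call the connected components *clusters*.

**Lemma 5 (clusters).** *If $c$ is small enough, every cluster has diameter at most $D/2$.*

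*Proof.* Take a chain $x_0,\dots,x_n$ in $\xi+K(\xi)$ with steps of length at most $R$. The squared norms of its points differ by at most $2R^2$.

Let $\gamma_1,\dots,\gamma_k$ be, in order, the steps that are not in the span of the earlier steps. Let $\pi_j$ be the orthogonal projection onto $F_j=\operatorname{span}(\gamma_1,\dots,\gamma_j)$, with $F_0=\{0\}$. Put $A_j=R+|\pi_jx_0|$. A point $x$ of the chain lying in $x_0+F_j$ satisfies $|\pi_jx|^2-|\pi_jx_0|^2=|x|^2-|x_0|^2$, so $|\pi_jx|\le2A_j$.

The step $\gamma_{j+1}$ starts at such a point $x$. Comparing the squared norms of its ends gives $|x\cdot\gamma_{j+1}|\le2R^2$. Write $\gamma_{j+1}=\pi_j\gamma_{j+1}+\beta_{j+1}\nu$, where $\nu\perp F_j$ is a unit vector and $0<\beta_{j+1}\le R$. Then
$$\beta_{j+1}|x_0\cdot\nu|=\beta_{j+1}|x\cdot\nu|\le2R^2+2RA_j\le4RA_j .$$
Thus $A_{j+1}\le5RA_j/\beta_{j+1}$.

The product $\beta_1\cdots\beta_k=|\gamma_1\wedge\dots\wedge\gamma_k|$ is bounded below, because $\bigwedge^k\Gamma$ is a lattice. Hence $A_k\lesssim R^{k+1}$. If $k=d$, this gives $\rho\lesssim|x_0|\lesssim R^{d+1}$, which is false. So $k\le d-1$, and $|x_n-x_0|\le3A_k\lesssim R^d=c^dD$. ∎

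**Proposition 6 (localization).** *Let $\xi\in\mathcal A$, $H(\xi)\psi=\lambda\psi$, $\|\psi\|=1$ and $|\lambda-|\xi|^2|\le R^2/2$. Then*
$$\sum_{\gamma\in K(\xi)}\operatorname{dist}\big(\lambda,\operatorname{spec}h(\xi+\gamma)\big)^2\,|\psi(\gamma)|^2\lesssim R^{-2p}.$$

*Proof.* For a cluster $\mathcal C$, let $\chi_{\mathcal C}$ be the indicator of its closed $R/2$-neighbourhood in $\Gamma$. These neighbourhoods are disjoint. By Lemma 5, $\chi_{\mathcal C}\psi$ is supported in the ball of radius $D$ about any $\gamma\in\mathcal C$. For such $\gamma$,
$$\operatorname{dist}(\lambda,\operatorname{spec}h(\xi+\gamma))\,\|\chi_{\mathcal C}\psi\|\le\|(H(\xi)-\lambda)\chi_{\mathcal C}\psi\|=\|[V,\chi_{\mathcal C}]\psi\| .$$
So it suffices to bound $\sum_{\mathcal C}\|[V,\chi_{\mathcal C}]\psi\|^2$.

For given $a,b$, at most two clusters satisfy $\chi_{\mathcal C}(a)\ne\chi_{\mathcal C}(b)$. None does if $|a-b|+\operatorname{dist}(b,K(\xi))\le R/2$, since then $a$ and $b$ are within $R/2$ of the same point of the shell. With the weight $w$ of Lemma 4 for $K=K(\xi)$, it follows that
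$$\sum_{\mathcal C}\big|[V,\chi_{\mathcal C}]\psi\big|\le2(2/R)^p\,\widetilde V|w\psi|$$
pointwise. By Lemma 4, the right side has norm at most $4M(2/R)^p$. Square and sum over $\Gamma$. ∎

**Corollary 7.** *There is $c_0>0$ with the following property. Let $\xi\in\mathcal A$, $|\lambda-|\xi|^2|\le R^2/4$ and $S\subset\Gamma$. Suppose*
$$\operatorname{dist}(\lambda,\operatorname{spec}h(\xi+\gamma))\ge2\varepsilon\quad\text{for all }\gamma\in K(\xi)\setminus S .$$
*Then every unit eigenvector of $H(\xi)$ with eigenvalue in $[\lambda-\varepsilon,\lambda+\varepsilon]$ has norm $O(\rho^{-c_0})$ outside $S$.*

*Proof.* Outside the shell, its norm is at most $2M/R^2$ by the eigenvalue equation. On $K(\xi)\setminus S$, its norm is $O(R^{-p}/\varepsilon)$ by Proposition 6. Finally, $R^{-p}/\varepsilon\asymp\rho^{\,d-p/(2d(d+2))}$, and the exponent is negative by (1). ∎

## 3. Proof of Theorem 1

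Let $\omega$ be a unit vector. By (3), the slopes of $r\mapsto f_i(r\omega)$ on $[\rho/2,2\rho]$ lie between $\rho/2$ and $5\rho$. So $f_i(r\omega)=\rho^2$ has exactly one solution $r=\varrho_i(\omega)$ there. It satisfies $\varrho_i=\rho+O(D)$. It is $8D$-Lipschitz in $\omega$, because $f_i(r\omega)$ is $4D\rho$-Lipschitz in $\omega$.

### Step 1. Discard three small sets of directions

**Short vectors.** Let $X_1$ be the set of $\omega$ with $|\omega\cdot\gamma|\le D^4/\rho$ for some $\gamma\in\Gamma$, $0<|\gamma|\le D^2$. Then
$$|X_1|\lesssim\sum_{0<|\gamma|\le D^2}\frac{D^4}{\rho|\gamma|}\lesssim \frac{D^{2d+2}}\rho=D^{-2}.$$

**Nearly antipodal vectors.** Let $X_2$ be the set of $\omega\notin X_1$ for which some $b\in\Gamma$ satisfies
$$|b+2\rho\omega|\le61D,\qquad ||b|^2-4\rho^2|\le D^3 .$$
The vectors $b$ that occur are $D^2$-separated. Indeed, suppose $b$ occurs for $\omega$, and $b+\gamma$ occurs for some direction, with $0<|\gamma|\le D^2$. Then $|b\cdot\gamma|\le D^3+D^4/2$. Hence $2\rho|\omega\cdot\gamma|\le|b\cdot\gamma|+61D^3\le D^4$, contradicting $\omega\notin X_1$.

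These vectors lie within distance $1$ of a sphere of radius $2\rho$, so there are $O((\rho/D^2)^{d-1})$ of them. Each accounts for a set of directions of measure $O((D/\rho)^{d-1})$. Thus $|X_2|\lesssim D^{1-d}$.

**Transversal vectors.** Let $X_3$ be the set of $\omega$ for which some $i,j$ and some $\gamma\in\Gamma$ satisfy
$$|\gamma|\le3\rho,\qquad\operatorname{dist}(\gamma,\mathbb R\omega)\ge60D,\qquad|f_j(\varrho_i(\omega)\omega+\gamma)-\rho^2|\le3\varepsilon .$$
Fix $i,j,\gamma$, and move $\omega$ along a meridian with pole $\gamma/|\gamma|$ and polar angle $\vartheta$. Write $r=\varrho_i(\omega)$ and $x=r\omega$, so that $|r'|\le8D$ and $|x'|\le2\rho$. Consider the Lipschitz function
$$F(\vartheta)=f_j(x+\gamma)-f_i(x)=2r|\gamma|\cos\vartheta+|\gamma|^2+\varphi_j(x+\gamma)-\varphi_i(x).$$
On the interval where $|\gamma|\sin\vartheta\ge60D$, it satisfies, almost everywhere,
$$F'\le-2r|\gamma|\sin\vartheta+48D\rho+8D\rho\le-\rho|\gamma|\sin\vartheta\le-60D\rho .\tag{4}$$
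So $|F|\le3\varepsilon$ only on a part of that interval of length $O(\varepsilon/(D\rho))$. There are $O(D^{2d}\rho^d)$ triples $(i,j,\gamma)$. Hence $|X_3|\lesssim D^{2d-1}/\rho=D^{-5}$.

### Step 2. Every remaining ray meets the isoenergetic surface

Fix $\omega\notin X_1\cup X_2\cup X_3$. By min–max, there is an $i$ with $|f_i(\rho\omega)-\rho^2|\le M$. Then $|\varrho_i(\omega)-\rho|\le2M/\rho$. Consider the segment
$$I=\{r\omega:\ |r-\varrho_i(\omega)|\le\varepsilon/(10\rho)\}.$$
On $I$ we have $|f_i-\rho^2|\le\varepsilon/2$. At its two ends, $f_i-\rho^2$ has opposite signs and modulus at least $\varepsilon/20$.

Let $\xi=r\omega\in I$. Then $|\xi|^2=\rho^2+O(1)$. Since $\omega\notin X_1$,
$$|\sigma_\xi(\gamma)|>D^4\qquad\text{for }0<|\gamma|\le61D.\tag{5}$$

*There is at most one eigenvalue of $H(\xi)$ in $J=[\rho^2-\varepsilon,\rho^2+\varepsilon]$.* Let $0\neq\gamma\in K(\xi)$, so that $|\gamma|\le3\rho$. Suppose $\operatorname{dist}(\gamma,\mathbb R\omega)<60D$. Then $(r+\gamma\cdot\omega)^2=r^2+O(D^2)$, so $\gamma\cdot\omega$ is within $O(D^2/\rho)$ of $0$ or of $-2r$.

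- In the first case $|\gamma|\le61D$, contradicting (5).
- In the second case $|\gamma+2\rho\omega|\le61D$ and $|\gamma|^2=4\rho^2+O(D^2)$, contradicting $\omega\notin X_2$.

Thus $\operatorname{dist}(\gamma,\mathbb R\omega)\ge60D$. Now $\omega\notin X_3$, and each $f_j$ is $10\rho$-Lipschitz on $I+\gamma$. So $|f_j(\xi+\gamma)-\rho^2|\ge2\varepsilon$ for all $j$.

By Corollary 7 with $S=\{0\}$, every unit eigenvector with eigenvalue in $J$ has $|\psi(0)|=1-o(1)$. Two such vectors cannot be orthogonal. So $J$ contains at most one eigenvalue, counted with multiplicity.

*There is an eigenvalue $f_i(\xi)+o(\varepsilon)$.* Let $v$ be a unit eigenvector of $h(\xi)$ for $f_i(\xi)$, extended by zero. By (5), Lemma 4 applies with $K=\{0\}$, so $\|wv\|\le2$ for $w(a)=(1+|a|)^p$. Hence
$$\|(H(\xi)-f_i(\xi))v\|=\|\mathbf 1_{|a|>D}Vv\|\le D^{-p}\big\|\widetilde V|wv|\big\|\le2MD^{-p}=o(\varepsilon).$$

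So for each $\xi\in I$, exactly one eigenvalue lies in $J$, and it lies in the interior of $J$. The ordered eigenvalues are continuous, so its index is constant on $I$. It is below $\rho^2$ at one end of $I$ and above $\rho^2$ at the other. It therefore equals $\rho^2$ at some point of $I$, and this point satisfies (a).

### Step 3. Smoothness and area

Let $\xi\in\mathcal A$, and let $\lambda=|\xi|^2+O(1)$ be a simple eigenvalue with unit eigenvector $\psi$. It continues analytically in $\xi$, with $\nabla\lambda=2\sum_a(\xi+a)|\psi(a)|^2$. For $|a|>3|\xi|$, the eigenvalue equation gives $|\psi(a)|\le4|a|^{-2}|V\psi(a)|$. Consequently
$$|\nabla\lambda-2\xi|\le6|\xi|\,(1-|\psi(0)|^2)+O(\rho^{-3}).\tag{6}$$

Define $\Sigma_\rho$ as the set of all $\xi$ with $||\xi|-\rho|<3M/\rho$ that satisfy (a). Isolation and the strict inequalities in (a) persist under small changes of $\xi$. So $\Sigma_\rho$ is locally a level set of an analytic eigenvalue, whose gradient is nonzero by (6).

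Suppose $\xi$ and $\xi+\gamma$ both lie in $\Sigma_\rho$, with $0\neq\gamma\in\Gamma$. The operator $H(\xi+\gamma)$ is a shift of $H(\xi)$. So one unit eigenvector satisfies both $|\psi(0)|^2>3/4$ and $|\psi(\gamma)|^2>3/4$, which is impossible. This proves injectivity.

The map $\xi\mapsto\xi/|\xi|$ is $(\rho-3M/\rho)^{-1}$-Lipschitz on $\Sigma_\rho$. By Steps 1 and 2, its image omits a set of measure $O(1/D)$. This gives the area bound. ∎

**Remark.** For $d\ge3$, the same proof works with $\varepsilon=\rho^{1-d}$. The spherical measure then contains a factor $\sin\vartheta$, so by (4) each triple contributes $O(\varepsilon/(\rho|\gamma|))$ to $|X_3|$. The total is $O(D^{-4})$. Step 2 then shows that one band contains $[\rho^2-\rho^{1-d}/30,\ \rho^2+\rho^{1-d}/30]$. This recovers the main theorem of [P].

## 4. Proof of Theorem 2

We check that $u(z)$ is an approximate eigenvector. Let $z$ be complex with $|z-\lambda_0|\le1/\ell$. Call $a$ *reachable* if it lies on a path with at most $m$ steps. By (1), $m\le3p/4$.

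**Denominators.** A reachable $a$ is at distance less than $m\rho^\alpha$ from $\mathbb R\delta$. So its line contains a point $\gamma$ whose component along $\delta$ has length at most $|\delta|/2$, and this point satisfies $|\gamma|<p\rho^\alpha$. In particular, only $O(\rho^{d\alpha})$ lines lie at such a distance. In case (N), $\gamma=a$.

In case (R), put $t(a)=|(\xi+a)\cdot\delta|/|\delta|$. The definitions give
$$\big|t(a)-|j(a)||\delta|\big|\le r_1/2,\qquad |j(0)||\delta|<r_1,\qquad \rho^{2\alpha}\lesssim r_1\lesssim\rho^{3\alpha}.$$
By (2), every path satisfies $|j(a_{n-1})||\delta|<r_n$. Hence $t(a),t(\gamma)\lesssim r_1$, and
$$\sigma_\xi(a)-\sigma_\xi(\gamma)=t(a)^2-t(\gamma)^2=O(\rho^{6\alpha})=o(L).$$

In both cases, $\lambda_a-\lambda_0=\sigma_\xi(a)+O(1)$. So for reachable $a\ne0$,
$$|z-\lambda_a|\ge L/2\quad\text{if }a\notin\mathbb Z\delta,\qquad |z-\lambda_a|\ge1/\ell\quad\text{if }a\in\mathbb Z\delta.\tag{7}$$
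The first bound uses $\xi\in\mathcal V'_\delta$, and only the second uses (G).

**The cutoff is harmless.** Restrict $W$ to the span of the $\Phi_a$ reached at step $n-1$. Let $T_n$ be its matrix in the basis $(\Phi_a)$, with the entries forbidden by (2) deleted. We claim that, on this span,
$$\|T_n-W\|\lesssim\eta,\qquad 1\le n\le m.\tag{8}$$
In case (N), nothing is deleted.

In case (R), apply Lemma 4 to $\Phi_a$ on its line, with $K=\{b:|t(b)^2-t(a)^2|\le3M\}$. The function $t$ is $1$-Lipschitz, and $|t-t(a)|\le\sqrt{3M}$ on $K$. Hence
$$\big\|(1+|t(\cdot)-t(a)|)^p\,\Phi_a\big\|\lesssim1.\tag{9}$$
For all $x,y\in\Gamma$ we have
$$1+|t(a)-t(b)|\le(1+|t(a)-t(x)|)(1+|x-y|)(1+|t(y)-t(b)|).$$
With (9) and $\|\widetilde V\|\le M$, this gives $|\langle W\Phi_a,\Phi_b\rangle|\lesssim(1+|t(a)-t(b)|)^{-p}$.

A deleted entry has $t(a)<2r_n$ and $t(b)>7r_n$. There are $O(\rho^{d\alpha}r_1)$ choices of $a$ and $O(\rho^{d\alpha})$ lines for $b$. So the squares of the deleted entries sum to $O(\rho^{2d\alpha}r_1^{2-2p})=O(\eta^2)$. This proves (8).

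**The approximate eigenvector.** Let $Q$ be the projection onto $\Phi_0^\perp$. By definition,
$$u_n=(z-H^0)^{-1}QT_nu_{n-1}.$$
We have $\|T_n\|\lesssim1$ by (8), and $T_n$ has no entries from $\mathbb Z\delta$ to itself. So (7) gives
$$\|(1-P_0)u_n\|\lesssim L^{-1}\|u_{n-1}\|,\qquad \|P_0u_n\|\lesssim\ell\,\|(1-P_0)u_{n-1}\| .\tag{10}$$
By induction, $\|u_n\|\lesssim\theta^{\lceil n/2\rceil}$. In particular, $u=\Phi_0+O(\theta)$. Also $\|u_m\|\lesssim\eta$, because $\theta\le\rho^{-3\alpha}$ and $m/2>p/3$.

Sum the identities $(H^0-z)u_n=-QWu_{n-1}+O(\eta)$ over $1\le n\le m$, and add $(H^0-z)\Phi_0+Wu$. The terms $QWu_n$ with $n<m$ cancel, leaving
$$(H(\xi)-z)u(z)=(\lambda_0+g(z)-z)\Phi_0+O(\eta).\tag{11}$$

Since $P_0WP_0=0$, (10) gives $g=O(1/L)$ on the disc $|z-\lambda_0|\le1/\ell$. By Cauchy's estimate, $g'=O(\theta)$ on the disc of half that radius. Therefore $E_k=O(1/L)$ and $|E_{k+1}-E_k|\le(C\theta)^{k+1}$.

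At $z=z_*$, the coefficient of $\Phi_0$ in (11) is $E_{m+1}-E_m=O(\eta)$. Thus
$$\Lambda(\xi)=z_*+O(\eta),\qquad\|(H(\xi)-\Lambda(\xi))u_*\|\lesssim\eta .\tag{12}$$
Since $E_m-E_{k-1}=O(\theta^k)$, the expansion follows.

Without (G), use the vector $\Phi_0+u_1(\lambda_0)$, which involves only the first bound in (7). Its image under $H(\xi)-\lambda_0$ is $Wu_1+O(\eta)=O(1/L)$. This gives the first assertion. ∎

## 5. Proof of Theorem 3

### Part (a)

We discard three subsets of $\mathcal V_\delta$. In case (R), the slices of $\mathcal V_\delta$ perpendicular to $\delta$ have $(d-1)$-dimensional volume comparable to $\rho^{d-1}$. They are parametrized by $v=\xi\cdot\delta/|\delta|^2$, which runs over an interval of length $\rho^{3\alpha}/|\delta|^2\ge1$. In both cases, $|\mathcal V_\delta|\gtrsim\rho^{d-1}$.

**Nearby collisions.** Let $Y_1$ be the set where $|\sigma_\xi(\gamma)|\le D^3$ for some $\gamma\in\Gamma\setminus\mathbb Z\delta$ with $|\gamma|\le4D$.

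We have $\operatorname{dist}(\gamma,\mathbb R\delta)\gtrsim1/D$; in case (R), this is because $|\gamma\wedge\delta|\gtrsim1$. So each $\gamma$ removes a slab of width $O(D^4)$ from each slice, or from $\mathcal A$ in case (N). Hence
$$|Y_1|/|\mathcal V_\delta|\lesssim D^{d+4}/\rho=D^{-d}.$$

**Distant collisions.** Let $Y_2$ be the set where $|f_j(\xi+\gamma)-f_i(\xi)|\le3\varepsilon$ for some $i,j$ and some $\gamma\in\Gamma$ with $4D<|\gamma|\le4\rho$.

By (3), this difference has slope at least $2|\gamma|-4D\ge|\gamma|$ in the direction of $\gamma$. Therefore
$$|Y_2|\lesssim D^{2d}\sum_{0<|\gamma|\le4\rho}\frac{\varepsilon\rho^{d-1}}{|\gamma|}\lesssim D^{2d}\rho^{d-2}\lesssim D^{-4}|\mathcal V_\delta| .$$

**Failure of (G).** Let $Y_3$ be the set where (G) fails. It is empty in case (N).

In case (R), the restriction of $H^0$ to $\mathbb Z\delta$ is a constant plus a real Hill operator with Floquet multiplier $e^{2\pi iv}$. Let $G_\delta(v)$ be the infimum of the spacings of its eigenvalues. The eigenvalues are within $M$ of the free ones, whose differences are $|\delta|^2|n-n'|\,|n+n'+2v|$. So
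$$G_\delta(v)\ge|\delta|^2\operatorname{dist}(2v,\mathbb Z)-2M.$$
If $2v\notin\mathbb Z$, the spacings tend to infinity. The eigenvalues are then also simple, since the conjugate of an eigenfunction solves the same second-order equation with a different multiplier. So $G_\delta(v)>0$ for such $v$.

Consequently, the measure of $\{v\in[0,1]:G_\delta(v)\le2/\ln\rho\}$ tends to zero for each $\delta$, and it is always $O(|\delta|^{-2})$. It therefore tends to zero uniformly in $\delta$. Hence $|Y_3|=o(|\mathcal V_\delta|)$.

**The remaining points lie in $B_\delta$.** Let $\xi\in\mathcal V_\delta\setminus(Y_1\cup Y_2\cup Y_3)$. Since $L<D^3$ and $p\rho^\alpha<D$, we have $\xi\in\mathcal V'_\delta$. So (12) holds.

The part of $u_*$ outside the ball of radius $D$ has norm $O(\eta)$. In case (N), it is zero. In case (R), $u_*$ is a combination of $O(\rho^{(d+3)\alpha})$ vectors $\Phi_a$, with bounded coefficients and $t(a)\lesssim\rho^{3\alpha}=o(D)$. On their lines, $t\ge D/2$ outside the ball. So (9) bounds this part by $C\rho^{(d+3)\alpha}D^{-p}\lesssim\eta$.

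By (12), the restriction of $u_*$ to the ball is therefore an approximate eigenvector of $h(\xi)$. Hence $\Lambda(\xi)=f_i(\xi)+O(\eta)$ for some $i$.

Since $\xi\notin Y_1$, every $\gamma\in K(\xi)\setminus\mathbb Z\delta$ has $4D<|\gamma|\le4\rho$. Since $\xi\notin Y_2$ and $\eta=o(\varepsilon)$, Corollary 7 applies with $\lambda=\Lambda(\xi)$ and $S=\mathbb Z\delta$. So every unit eigenvector $\psi$ with eigenvalue within $\varepsilon$ of $\Lambda(\xi)$ satisfies
$$\|(1-P_0)\psi\|\lesssim\rho^{-c_0},\qquad\text{and hence}\qquad\|(H^0-\Lambda(\xi))P_0\psi\|\lesssim\rho^{-c_0}+\varepsilon .$$

By (G), at most one eigenvalue of $H^0$ on $\mathbb Z\delta$ lies within $1/\ln\rho$ of $\Lambda(\xi)$. So all these $\psi$ lie within $o(1)$ of a single subspace of dimension at most one. No two of them are orthogonal, and $\Lambda(\xi)$ is isolated.

### Part (b)

By (12) and isolation, the component of $u_*$ orthogonal to $\Psi$ has norm $O(\eta/\varepsilon)$. So, with a suitable phase,
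$$\Psi=u_*/\|u_*\|+O(\rho^{d-p\alpha}).$$
Since $\rho^{d-p\alpha}\le\rho^{-1/2}\le\theta$, this gives $\Psi=\Phi_0+O(\theta)$.

One step changes the distance to $\mathbb R\delta$ by less than $\rho^\alpha$. So for $k\ge1$, (7) gives
$$\|(1-P_k)u_n\|\lesssim L^{-1}\|(1-P_{k-1})u_{n-1}\| .$$
Together with (10), this yields $\|(1-P_{k-1})u_*\|\lesssim L^{-k}$, which proves (b).

### Part (c)

By Theorem 1(a), every $\xi$ in some neighbourhood of $\Sigma_\rho$ lies in $\mathcal V_0'$ and has an isolated eigenvalue $\lambda$ with $|\psi(0)|^2>3/4$. On $\Sigma_\rho$, this eigenvalue is $\rho^2$. We have $|\langle u_*,\psi\rangle|\ge1/2$, so pairing (12) with $\psi$ gives $\lambda-\Lambda(\xi)=O(\eta)$. By isolation, $\lambda=\Lambda(\xi)$, and so $\xi\in B_0$.

On $B_0$, part (b) shows that $\Lambda(\xi)$ is the only eigenvalue with a unit eigenvector satisfying $|\psi(0)|^2>1/2$. This property persists along the analytic branch, so the band index is locally constant. Finally, $1-|\Psi(0)|^2=O(\rho^{-6\alpha})$ by (b), and (6) gives the gradient formula. ∎

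## 6. Comparison with the statements in [V]

**Eigenvalues ([V], Theorems 1(b), 3 and 4).** In case (R), $\lambda_0$ and $\Phi_0$ are Veliev's $\lambda_{j,\beta}$ and $\Phi_{j,\beta}$. Our $E_k$ are his, up to a complex conjugation that is immaterial because $\Lambda$ is real. Theorem 2 gives the remainder $O(\rho^{-9k\alpha}(\ln\rho)^k)$ for $k\le p/9$. His remainder is $O(\rho^{-9k\alpha}(\ln\rho)^{2k})$, for $k\le\frac19\big(p-\frac{d-1}{2\alpha}\big)$.

In case (N), his recursion for $F_k$ keeps only paths with at most $k$ steps and does not truncate the last Fourier coefficient. Here $\|u_n\|\lesssim\theta^n$, so these changes alter $g$ by $O(\theta^{k+1}+\eta)$. Since $g'=O(\theta)$, induction gives $F_k=E_k+O(\theta^{k+1}+\eta)$, again up to conjugation. His formula therefore holds throughout $\mathcal V'_0$ for all $k\le p/3$.

**Bloch functions and simple sets ([V], Theorems 5, 6 and 8–10).** His ranges of $k$ for Bloch functions satisfy $L^k\le\rho^{p\alpha-(3d-1)/2}$. In these ranges, the remainder in Theorem 3(b) is $O(L^{-k})$, which is at least as good as his. His eigenvalue formulas of highest order have remainder $o(\varepsilon)$, so isolation gives the uniqueness and simplicity he asserts. Theorem 3(a) is the full-measure statement.

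**Isoenergetic surfaces ([V], Theorem 7).** The area bound, smoothness, gradient formula and finiteness of the number of gaps are Theorems 1 and 3(c).

The auxiliary constructions in [V] are replaced rather than reproved. These are the conditional formula of his Theorem 1(a), the resonance matrices of his Theorem 2, and his approximate isoenergetic surface. Accordingly, our simple sets are obtained from inequalities on the $f_i$ instead of inequalities on his matrices.
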